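\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black,bookmarks=false]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\defi}[1]{\textit{#1}}

\title{Almost-equidistant sets in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a normed space is \defi{almost equidistant} if any three of its points include two at distance~$1$. It is shown that in dimension~$n$ such a set has at most~$(1+\sqrt{5})\,2^n$ points. Two cubes in the maximum norm give~$2\cdot 2^n$ points, and the previous upper bound, due to Bezdek, Naszódi, and Visy, was~$2\cdot 3^n$.

More generally, let~$P(m,n)$ be the largest cardinality, over all $n$-dimensional normed spaces, of a set in which any~$m$ points include two at distance~$1$. For every fixed~$m$ it is shown that~$P(m,n) = (c_m + o(1))\,2^n$ for a positive constant~$c_m$. The proof encodes walks on the point set by expansions in base~$-2$.
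\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}
\label{sec:intro}

Let~$X$ be a real normed space of finite dimension~$n \geq 1$. For an integer~$m \geq 2$, call a set~$S \subseteq X$ \defi{$m$-almost equidistant} if each of its $m$-subsets contains two points at distance~$1$. For~$m = 2$ these are the \defi{equidistant} sets, and for~$m = 3$ they are simply called \defi{almost equidistant}. Write~$P(m, n)$ for the largest cardinality of an $m$-almost-equidistant set, where both the set and the $n$-dimensional normed space are allowed to vary. These numbers are known as \defi{Petty numbers}.

The subject started on the Euclidean sphere. Answering a question of Erdős, Rosenfeld~\cite{Rosenfeld} proved that a sphere of radius~$1/\sqrt{2}$ in~$\R^n$ carries no almost-equidistant set with more than~$2n$ points. Smaller spheres were treated by Bezdek and Lángi~\cite{BezdekLangi} and, with semidefinite programming, by Bachoc, Bekker, Moustrou, and Oliveira~\cite{BBMO}. For the whole Euclidean space, Kupavskii, Mustafa, and Swanepoel~\cite{KMS} obtained the bound~$O(n^{4/3})$; see also~\cite{Balko, Polyanskii}. All these results depend on the inner product.

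For an arbitrary norm, the starting point is the theorem of Petty~\cite{Petty} and Soltan~\cite{Soltan} that~$P(2, n) = 2^n$. It rests on a volume argument of Danzer and Grünbaum~\cite{DG}; see Swanepoel~\cite{Swanepoel} for a survey. In~2003, Bezdek, Naszódi, and Visy~\cite{BNV} introduced the Petty numbers for larger~$m$. A union of~$m-1$ disjoint translates of~$\{0,1\}^n$ is $m$-almost equidistant in the maximum norm, and together with their upper bounds this gives
\begin{equation}
\label{eq:known}
  (m-1)\,2^n \leq P(m, n) \leq \min\{(m-1)^2\, 3^n,\ (m-1)\, 4^n\}.
\end{equation}
For~$m = 3$ they proved the sharper estimate~$P(3, n) \leq 2\cdot 3^n$. They also raised the question whether the lower bound in~\eqref{eq:known} is the true value. No upper bound with a base smaller than~$3$ appears to have been known for any~$m \geq 3$.

This paper closes the exponential gap: for every~$m$, the lower bound in~\eqref{eq:known} is correct up to a factor that does not depend on the dimension. For~$m = 3$ this factor is at most the golden ratio.


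\subsection{The growth of the Petty numbers}

The main result is an asymptotic formula, proved in Section~\ref{sec:general}.

\begin{theorem}
\label{thm:main}
For every~$m \geq 2$ there is a constant~$c_m$, with~$m - 1 \leq c_m \leq 4^{m-1}$, such that
\[
  P(m, n) \leq c_m 2^n\quad\text{for all~$n \geq 1$}\qquad\text{and}\qquad
  \lim_{n \to \infty} \frac{P(m, n)}{2^n} = c_m.
\]
\end{theorem}

The factor~$c_m$ cannot always be replaced by~$m - 1$. Dúcz and Varga~\cite{DV} recently found a finite unit-distance graph in the Euclidean plane whose independence number~$a$ is less than a quarter of its order. Its vertex set shows that~$P(a+1, 2) > 4a$, and hence~$c_{a+1} > a$.

Theorem~\ref{thm:main} is derived from a statement of Ramsey type. Call two distinct points \defi{close} if their distance is less than~$1$ and \defi{far} if it is greater than~$1$.

\begin{theorem}
\label{thm:close-far}
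Let~$p$, $q \geq 1$ be integers. If a subset~$S$ of an $n$-dimensional normed space contains neither~$p+1$ pairwise close points nor~$q+1$ pairwise far points, then
\[
  |S| \leq \biggl(\binom{p+q+1}{q} - q - 1\biggr)\, 2^n.
\]
\end{theorem}

The case~$p = q = 1$ is the theorem of Petty and Soltan. For every~$p$ and~$q$, the union of~$q$ distant copies of~$\{0,1\}^n$ in the maximum norm shows that the order~$2^n$ is optimal.

The theorem can also be read as a statement on translates of a convex body~$K$ in~$\R^n$. In the norm with unit ball~$K - K$, distinct points~$x$ and~$y$ are close exactly when the interiors of~$x + K$ and~$y + K$ meet, and far exactly when~$x + K$ and~$y + K$ are disjoint. So among~$O_{p,q}(2^n)$ translates of~$K$ there are always~$p+1$ that pairwise overlap or~$q+1$ that are pairwise disjoint. Taking~$p = 1$ and~$q = m-1$ shows that a packing of translates in which any~$m$ members include two that touch has at most~$\binom{m}{2} 2^n$ members.


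\subsection{Almost-equidistant sets}

For~$m = 3$, Theorem~\ref{thm:close-far} gives the bound~$7 \cdot 2^n$. A finer count, carried out in Section~\ref{sec:three}, lowers the constant to less than~$3.24$.

\begin{theorem}
\label{thm:three}
An almost-equidistant set in an $n$-dimensional normed space has at most~$(1 + \sqrt{5})\, 2^n$ points. Hence~$2 \leq c_3 \leq 1 + \sqrt{5}$.
\end{theorem}

The improvement over~$2 \cdot 3^n$ is already visible in low dimension: the bound drops from~$54$ to~$25$ for~$n = 3$, and from~$118098$ to~$3313$ for~$n = 10$.

Whether~$c_3 = 2$ is not decided here. Nor do these results bear on the conjecture that almost-equidistant sets in Euclidean space have~$O(n)$ points~\cite{Polyanskii}.


\subsection{A bound through the Shannon capacity}

The \defi{unit-distance graph} of a finite set~$S \subseteq X$ has vertex set~$S$, two points being adjacent when their distance is~$1$. If~$G$ is this graph and~$\alpha(G)$ is its independence number, then the question of Bezdek, Naszódi, and Visy is whether~$|S| \leq 2^n \alpha(G)$. As seen above, this can fail. It becomes true, with no loss in the constant, once~$\alpha(G)$ is replaced by the Shannon capacity~$\Theta(G)$. This is shown in Section~\ref{sec:capacity}.

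\begin{theorem}
\label{thm:capacity}
If~$G$ is the unit-distance graph of a finite subset~$S$ of an $n$-dimensional normed space, then~$|S| \leq 2^n \Theta(G)$.
\end{theorem}


\section{Preliminaries}
\label{sec:prelim}

Throughout,~$X$ is an $n$-dimensional normed space with norm~$\|\cdot\|$. The hypotheses of Theorems~\ref{thm:close-far} and~\ref{thm:three} are inherited by subsets, so it is enough to consider finite nonempty sets~$S \subseteq X$.

\subsection{Graphs and words}

The only external result needed in the proofs is the bound of Erdős and Szekeres~\cite{ES} for Ramsey numbers.

\begin{lemma}
\label{lem:ramsey}
Let~$p$, $q \geq 1$. A graph with no clique of size~$p+1$ and no independent set of size~$q+1$ has at most~$\binom{p+q}{q} - 1$ vertices.
\end{lemma}

An element~$w = (w_1, \ldots, w_k)$ of~$S^k$ is a \defi{word} of length~$k$, and the~$w_j$ are its \defi{letters}. The set~$S^0$ consists of the empty word. The \defi{first difference} of distinct words~$w$, $w' \in S^k$ is the least index~$i$ with~$w_i \neq w_i'$.

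If~$G$ is a graph on~$S$, then its \defi{strong power}~$G^k$ is the graph on~$S^k$ in which distinct words~$w$ and~$w'$ are adjacent when, for every~$j$, the letters~$w_j$ and~$w'_j$ are equal or adjacent in~$G$. The \defi{Shannon capacity} of~$G$ is~$\Theta(G) \coloneqq \sup_{k \geq 1} \alpha(G^k)^{1/k}$.

\subsection{Geometry}

The dimension enters the upper bounds only through the following standard fact.

\begin{lemma}
\label{lem:cells}
For every bounded set~$B \subseteq X$ there is a constant~$C$ such that, for every integer~$k \geq 0$, the set~$B$ can be partitioned into at most~$C\, 2^{nk}$ parts, each of diameter less than~$2^{-k}$.
\end{lemma}

\begin{proof}
Enclose~$B$ in a parallelepiped~$Q$ and let~$M$ be an integer larger than the diameter of~$Q$. Dividing each edge into~$M 2^k$ equal pieces cuts~$Q$ into~$M^n 2^{nk}$ parallelepipeds of diameter less than~$2^{-k}$. Assign each point of~$B$ to one that contains it.
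\end{proof}

The value of~$C$ is irrelevant, since~$k$ will tend to infinity while~$B$ stays fixed.


\section{Walks and expansions in base \texorpdfstring{$-2$}{-2}}
\label{sec:walks}

Danzer and Grünbaum~\cite{DG} shrink the convex hull of~$S$ by a factor~$2$ towards each point of~$S$ and compare volumes. Iterating their construction leads to binary expansions~$\sum_j 2^{-j} w_j$ with digits in~$S$, and the volume comparison turns into the usual box count for a self-similar set. The difficulty with this count is that a far pair of digits, at any depth, may help two expansions to coincide.

The remedy is to alternate the signs and to ask that consecutive digits are not far. The deep digits then cancel against their neighbors in the same word, and only one position after the first difference remains relevant.

Call a word~$w \in S^k$ a \defi{walk} if~$\|w_j - w_{j-1}\| \leq 1$ for~$2 \leq j \leq k$; repeated letters are allowed. With the convention~$w_0 \coloneqq 0$, set
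\[
  \pi(w) \coloneqq \sum_{j=1}^k \Bigl(-\frac{1}{2}\Bigr)^j (w_j - w_{j-1}).
\]

\begin{lemma}
\label{lem:separation}
Let~$w$, $w' \in S^k$ be distinct walks with first difference~$i$. If~$\|\pi(w) - \pi(w')\| < 2^{-k}$, then
\begin{equation}
\label{eq:admissible}
  \text{$w_i$ and~$w_i'$ are close,\qquad or\qquad $i < k$ and~$w_{i+1}$ and~$w'_{i+1}$ are far.}
\end{equation}
\end{lemma}

\begin{proof}
Write~$\delta_j \coloneqq w_j - w_j'$, so that~$\delta_j = 0$ for~$0 \leq j < i$, and suppose that~\eqref{eq:admissible} fails. Then~$\|\delta_i\| \geq 1$. If~$i = k$, it follows that~$\|\pi(w) - \pi(w')\| = 2^{-k}\|\delta_k\| \geq 2^{-k}$, contrary to the hypothesis.

So let~$i < k$, in which case also~$\|\delta_{i+1}\| \leq 1$. Collecting the terms with~$j = i$ and~$j = i+1$ gives
\begin{equation}
\label{eq:expansion}
  (-2)^i \bigl(\pi(w) - \pi(w')\bigr)
  = \frac{3}{2}\,\delta_i - \frac{1}{2}\,\delta_{i+1}
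  + \sum_{j=i+2}^k \Bigl(-\frac{1}{2}\Bigr)^{j-i} (\delta_j - \delta_{j-1}).
\end{equation}
Both words are walks, hence for~$j \geq 2$,
\[
  \|\delta_j - \delta_{j-1}\| \leq \|w_j - w_{j-1}\| + \|w'_j - w'_{j-1}\| \leq 2.
\]
The last sum in~\eqref{eq:expansion} therefore has norm at most~$2\sum_{r=2}^{k-i} 2^{-r} = 1 - 2^{1+i-k}$, and so
\[
  2^i \|\pi(w) - \pi(w')\| \geq \frac{3}{2} - \frac{1}{2} - (1 - 2^{1+i-k}) = 2^{1+i-k}.
\]
Thus~$\|\pi(w) - \pi(w')\| \geq 2^{1-k}$, again a contradiction.
\end{proof}

Call a family~$\F \subseteq S^k$ \defi{admissible} if~\eqref{eq:admissible} holds for all distinct~$w$, $w' \in \F$, where~$i$ is their first difference. Let~$\Delta(S)$ be the largest number of points of~$S$ that are far from a single point of~$S$. The next lemma reduces the geometric problem to counting words.

\begin{lemma}
\label{lem:reduction}
Let~$A$, $r > 0$. If for all~$k \geq 1$ every admissible family in~$S^k$ has at most~$A r^k$ words, then
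\[
  |S| \leq \Delta(S) + r\, 2^n.
\]
\end{lemma}

\begin{proof}
Each letter of a walk can be followed by at least~$|S| - \Delta(S)$ letters, so there are at least~$(|S| - \Delta(S))^k$ walks of length~$k$.

Every walk~$w$ satisfies~$\|\pi(w)\| \leq (\|w_1\| + 1)/2$. Hence all points~$\pi(w)$ lie in a bounded set~$B$ that does not depend on~$k$. Partition~$B$ as in Lemma~\ref{lem:cells}. By Lemma~\ref{lem:separation}, the walks of length~$k$ that~$\pi$ sends to any one part form an admissible family, whence
\[
  (|S| - \Delta(S))^k \leq C\, 2^{nk} \cdot A r^k.
\]
Take $k$th roots and let~$k \to \infty$.
\end{proof}

Admissible families are counted by removing the first letter. For~$k \geq 1$ and an admissible family~$\F \subseteq S^k$, let~$T(\F)$ be the set of first letters of the words in~$\F$. For~$x \in T(\F)$, set
\[
  \F_x \coloneqq \{\, (w_2, \ldots, w_k) : w \in \F,\ w_1 = x\,\}.
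\]
Each~$\F_x$ is a nonempty admissible family in~$S^{k-1}$, and
\begin{equation}
\label{eq:split}
  |\F| = \sum_{x \in T(\F)} |\F_x|.
\end{equation}

\begin{lemma}
\label{lem:branching}
Let~$p$, $q$, $k \geq 1$. Suppose that~$S$ contains neither~$p+1$ pairwise close points nor~$q+1$ pairwise far points, and let~$\F \subseteq S^k$ be admissible.
\begin{enumerate}
\item If~$x$, $x' \in T(\F)$ are distinct and not close, then~$k \geq 2$ and every point of~$T(\F_x)$ is far from every point of~$T(\F_{x'})$.

\item A subset of~$T(\F)$ with no close pair has at most~$q$ points.

\item The set~$T(\F)$ has at most~$\binom{p+q}{q} - 1$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
A word starting with~$x$ and a word starting with~$x'$ have first difference~$1$, so~(1) is a restatement of~\eqref{eq:admissible}.

For~(2), let~$U \subseteq T(\F)$ have no close pair. Since~$q \geq 1$, it can be assumed that~$|U| \geq 2$, and then~$k \geq 2$ by~(1). Choose a point of~$T(\F_x)$ for each~$x \in U$. By~(1) the chosen points are pairwise far, so~$|U| \leq q$.

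The graph of close pairs on~$T(\F)$ has no clique of size~$p+1$ and, by~(2), no independent set of size~$q+1$. So~(3) follows from Lemma~\ref{lem:ramsey}.
\end{proof}


\section{Upper bounds for the Petty numbers}
\label{sec:general}

The term~$\Delta(S)$ in Lemma~\ref{lem:reduction} is handled by induction.

\begin{proof}[Proof of Theorem~\ref{thm:close-far}]
Fix~$p$ and put~$r_j \coloneqq \binom{p+j}{j} - 1$. The claim is that~$|S| \leq (r_1 + \cdots + r_q)\, 2^n$. This suffices, since
\[
  r_1 + \cdots + r_q = \binom{p+q+1}{q} - q - 1.
\]

By~\eqref{eq:split} and~(3) of Lemma~\ref{lem:branching}, induction on~$k$ shows that an admissible family in~$S^k$ has at most~$r_q^k$ words. Lemma~\ref{lem:reduction} then yields
\[
  |S| \leq \Delta(S) + r_q\, 2^n.
\]
If~$q = 1$, then~$S$ has no far pair, so~$\Delta(S) = 0$ and the claim holds.

Let~$q \geq 2$ and~$x \in S$. Among the points of~$S$ that are far from~$x$ there are no~$q$ pairwise far points, because adding~$x$ would give~$q+1$ of them. By induction on~$q$ it follows that~$\Delta(S) \leq (r_1 + \cdots + r_{q-1})\, 2^n$, which proves the claim.
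\end{proof}

The existence of the limit in Theorem~\ref{thm:main} comes from a product construction.

\begin{lemma}
\label{lem:doubling}
For all~$m \geq 2$ and~$n \geq 1$ one has~$P(m, n+1) \geq 2 P(m, n)$.
\end{lemma}

\begin{proof}
Let~$S \subseteq X$ be $m$-almost equidistant and give~$X \times \R$ the norm $\|(x, s)\| \coloneqq \max\{\|x\|, |s|\}$. Suppose that~$I \subseteq S \times \{0, 1\}$ has no two points at distance~$1$, and take distinct~$(x, s)$, $(x', s') \in I$. If~$s = s'$, then~$x \neq x'$ and~$\|x - x'\| \neq 1$. If~$s \neq s'$, then~$\|x - x'\| > 1$.

So the projection to~$X$ is injective on~$I$, and its image has no two points at distance~$1$. Hence~$|I| \leq m - 1$, which means that~$S \times \{0, 1\}$ is $m$-almost equidistant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An $m$-almost-equidistant set satisfies the hypothesis of Theorem~\ref{thm:close-far} with~$p = q = m-1$. Combined with the lower bound in~\eqref{eq:known}, this gives
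\[
  m - 1 \leq \frac{P(m, n)}{2^n} \leq \binom{2m-1}{m-1} - m \leq 4^{m-1}.
\]
By Lemma~\ref{lem:doubling}, the sequence~$P(m, n)/2^n$ is nondecreasing in~$n$. It therefore converges to its supremum, which is the required constant~$c_m$.
\end{proof}


\section{A sharper bound for almost-equidistant sets}
\label{sec:three}

In this section~$S$ is almost equidistant, so Lemma~\ref{lem:branching} applies with~$p = q = 2$. It allows an admissible family to branch into five at each position. The point of the next lemma is that a family which branches this much at one position is constrained at the following one.

The extra input is immediate from the definition: for every~$y \in S$,
\begin{equation}
\label{eq:nonneighbors}
  \text{the points of~$S$ that are close to or far from~$y$ form an equidistant set.}
\end{equation}

\begin{lemma}
\label{lem:sqrt5}
Let~$S$ be almost equidistant, let~$k \geq 1$, and let~$\F \subseteq S^k$ be admissible. Then
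\begin{enumerate}
\item[(a)] $|\F| \leq 5^{(k+1)/2}$;

\item[(b)] $|\F| \leq 5^{k/2}$ if~$T(\F)$ is equidistant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write~$T \coloneqq T(\F)$ and use induction on~$k$. If~$k = 1$, then the points of~$T$ are pairwise close, so~$|\F| = |T| \leq 2 < \sqrt{5}$ and both statements hold.

Let~$k \geq 2$ and put~$s \coloneqq 5^{(k-1)/2}$. By~(a) for words of length~$k-1$,
\[
  |\F_x| \leq \sqrt{5}\, s\qquad\text{for every~$x \in T$.}
\]
Call~$x \in T$ \defi{free} if it is close to all other points of~$T$. If~$x$ is not free, then by~(1) of Lemma~\ref{lem:branching} there is a point of~$S$ that is far from all points of~$T(\F_x)$. By~\eqref{eq:nonneighbors} the set~$T(\F_x)$ is then equidistant, and so~(b) for words of length~$k-1$ gives
\[
  |\F_x| \leq s\qquad\text{for every~$x \in T$ that is not free.}
\]
It remains to insert these two estimates into~\eqref{eq:split}.

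To prove~(b), let~$T$ be equidistant. By~(2) of Lemma~\ref{lem:branching} it has at most two points. If~$|T| \leq 1$, then~$|\F| \leq \sqrt{5}\, s$. If~$|T| = 2$, then neither point is free and~$|\F| \leq 2s \leq \sqrt{5}\, s$.

To prove~(a), that is,~$|\F| \leq 5s$, distinguish three cases.
\medbreak

\noindent
{\sc Case}~(i): $|T| \leq 2$. Then~$|\F| \leq 2\sqrt{5}\, s \leq 5s$.
\medbreak

\noindent
{\sc Case}~(ii): $|T| \geq 3$ and some~$x \in T$ is free. By~\eqref{eq:nonneighbors} the set~$T \setminus \{x\}$ is equidistant. By~(2) of Lemma~\ref{lem:branching} it has exactly two points, and since these are at distance~$1$, neither is free. So~$|\F| \leq (\sqrt{5} + 2)\, s \leq 5s$.
\medbreak

\noindent
{\sc Case}~(iii): no point of~$T$ is free. By~(3) of Lemma~\ref{lem:branching} one has~$|T| \leq 5$, so~$|\F| \leq 5s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:sqrt5}, the hypothesis of Lemma~\ref{lem:reduction} holds with~$A = r = \sqrt{5}$. So~$|S| \leq \Delta(S) + \sqrt{5} \cdot 2^n$. By~\eqref{eq:nonneighbors}, the points that are far from a given point form an equidistant set, and the case~$p = q = 1$ of Theorem~\ref{thm:close-far} gives~$\Delta(S) \leq 2^n$.
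\end{proof}


\section{The Shannon capacity of a unit-distance graph}
\label{sec:capacity}

For the last theorem, ordinary binary expansions are enough, and all words are used rather than only the walks.

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
For~$w \in S^k$ set~$\beta(w) \coloneqq \sum_{j=1}^k 2^{-j} w_j$. These points lie in a bounded set~$B$ that does not depend on~$k$. If~$w$ and~$w'$ are adjacent in~$G^k$ and have first difference~$i$, then~$\|w_i - w_i'\| = 1$ and~$\|w_j - w_j'\| \leq 1$ for all~$j$, so
\[
  \|\beta(w) - \beta(w')\| \geq 2^{-i} - \sum_{j=i+1}^k 2^{-j} = 2^{-k}.
\]
Partition~$B$ as in Lemma~\ref{lem:cells}. The words that~$\beta$ sends to any one part form an independent set of~$G^k$, whence
\[
  |S|^k \leq C\, 2^{nk} \alpha(G^k) \leq C\, 2^{nk} \Theta(G)^k.
\]
Take $k$th roots and let~$k \to \infty$.
\end{proof}

The cube~$\{0,1\}^n$ in the maximum norm attains this bound. Lovász~\cite{Lovasz} showed that~$\Theta(G)$ is at most the theta number~$\vartheta(G)$, which in turn is at most the fractional clique cover number of~$G$. Applying the theorem of Petty and Soltan to each clique bounds~$|S|/2^n$ only by the last of these three parameters. Theorem~\ref{thm:capacity} gives in particular~$|S| \leq 2^n \vartheta(G)$, a lower bound for the dimension of any normed space that realizes~$G$ which can be computed by semidefinite programming.


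\end{document}
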